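\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv*}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\diam}{diam}

\title{Stable, Morse, and peripheral subgroups of hierarchically hyperbolic groups}
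\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the stable subgroups, the Morse subgroups, and the relatively hyperbolic structures of every hierarchically hyperbolic group. In each case the criterion consists of undistortion together with conditions on intersections of subgroups. In particular, a subgroup is stable exactly when it is undistorted and all its infinite order elements are Morse, which answers a question of Abbott, Behrstock, and Durham. The criteria remain sufficient inside any undistorted subgroup, although such a subgroup need not be hierarchically hyperbolic. For example, an undistorted subgroup of a mapping class group whose curve stabilizers are virtually abelian is hyperbolic relative to virtually abelian subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A hierarchically hyperbolic group is a finitely generated group $G$ whose word metric can be recovered from its projections to a family of hyperbolic spaces $\cC U$, indexed by a set of \emph{domains} with a maximal element $S$ (see Section~\ref{sec:hhg}). These groups were introduced by Behrstock, Hagen, and Sisto \cite{BHS1,BHS2}. They include mapping class groups, compact special groups, right-angled Coxeter groups, and extra-large type Artin groups \cite{HMS}, and the class is closed under graph products \cite{BR}.

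Our aim is to recognize negative curvature in these groups, and in their undistorted subgroups, from algebraic information. We consider three forms of it. A subgroup is \emph{Morse} if quasi-geodesics with endpoints in it stay close to it, it is \emph{stable} if it is also hyperbolic, and a family of subgroups is \emph{peripheral} if the ambient group is hyperbolic relative to it.

Durham and Taylor \cite{DT} defined stability in order to extend the convex cocompactness of Farb and Mosher \cite{FM} beyond mapping class groups. In the original setting, a theorem of Bestvina, Bromberg, Kent, and Leininger completed the following picture.

\begin{thm}[\cite{KL,Ham,DT,BBKL}]\label{thm:mcg}
Let $K$ be a finitely generated subgroup of the mapping class group of a surface of complexity at least two. The following are equivalent.
\begin{enumerate}
\item $K$ is stable.
\item The orbit maps of $K$ to the curve graph are quasi-isometric embeddings.
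\item $K$ is undistorted, and its infinite order elements are pseudo-Anosov.
\end{enumerate}
\end{thm}

Koberda, Mangahas, and Taylor proved a version of this for right-angled Artin groups, where undistortion is automatic \cite{KMT}. Balasubramanya, Chesser, Kerr, Mangahas, and Trin extended their result to graph products of infinite groups over graphs without isolated vertices. There, a finitely generated subgroup is stable precisely when it meets every conjugate of a join subgroup in a finite group \cite{BCKMT}. Abbott, Behrstock, and Durham generalized the equivalence of (1) and (2) to all hierarchically hyperbolic groups, and asked whether condition (3) can be generalized too \cite[Question D]{ABD}.

To state our results we need a replacement for join subgroups. An infinite order element of $G$ is \emph{Morse} if it generates a Morse subgroup. We call a subgroup of $G$ \emph{reducible} if it is infinite and contains no Morse element of $G$. For the mapping class groups above, these are the infinite subgroups that preserve a multicurve \cite{Iva}. The definition does not refer to a hierarchical structure, and neither do the criteria in our main theorem.

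\begin{thm}\label{thm:main}
Let $G$ be a hierarchically hyperbolic group.
\begin{enumerate}
\item A subgroup $K\le G$ is stable if and only if it is undistorted and each of its infinite order elements is Morse in $G$.
\item A subgroup $K\le G$ is Morse if and only if it is undistorted and, for every reducible $L\le G$, the group $K\cap L$ is finite or has finite index in $L$.
\item $G$ is hyperbolic relative to a finite family $\cP$ of subgroups if and only if $\cP$ is almost malnormal, its members are undistorted, and every reducible subgroup is conjugate into a member of $\cP$.
\end{enumerate}
\end{thm}

Earlier characterizations in this generality are geometric. Russell, Spriano, and Tran describe Morse subgroups through their projections to all domains \cite{RST}. Relative hyperbolicity has been detected through the orthogonality relation \cite{Rus} and through the hierarchical boundary \cite{ABR}. Criteria closer to ours were known for particular classes. Statement (1) holds in $3$--manifold groups \cite{NTY}. For hyperbolic $G$, statement (3) is a theorem of Bowditch \cite[Theorem 7.11]{Bow}, and Genevois proved an analogue for compact special groups in which the members of $\cP$ are required to be convex-cocompact \cite{Gen}. The case $K=G$ of (1) follows from the recent theorem of Azuelos and Hagen that $G$ is hyperbolic or contains $\Z^2$ \cite{AH}.

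We deduce Theorem~\ref{thm:main} from a result about all undistorted subgroups of $G$. This is a much larger class. For instance, it includes the kernel of the map $F_2\times F_2\to\Z$ that sends each standard generator to $1$, which is not finitely presented.

\begin{thm}\label{thm:undistorted}
Let $H$ be an undistorted subgroup of a hierarchically hyperbolic group $G$.
\begin{enumerate}
\item Let $K\le H$ be undistorted. Suppose that $K\cap L$ is finite or has finite index in $L$, for every reducible subgroup $L$ of $G$ contained in $H$. Then $K$ is Morse in $H$.
\item Let $\cP$ be an almost malnormal family, possibly infinite, of undistorted subgroups of $H$. Suppose that every reducible subgroup of $G$ contained in $H$ is conjugate in $H$ into a member of $\cP$. Then there is a finite $\cP_0\subseteq\cP$ such that $H$ is hyperbolic relative to every finite subfamily of $\cP$ containing $\cP_0$.
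\end{enumerate}
\end{thm}

The same method identifies the subgroups recognized by the space $\cC S$, for any choice of structure on $G$. As usual, a subgroup is \emph{purely loxodromic} if all its infinite order elements are loxodromic.

\begin{thm}\label{thm:loxo}
Let $(G,\fS)$ be a hierarchically hyperbolic group with maximal domain $S$, and let $H\le G$ be finitely generated. The orbit maps $H\to\cC S$ are quasi-isometric embeddings if and only if $H$ is undistorted and purely loxodromic on $\cC S$.
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:loxo} give a positive answer to the first part of \cite[Question D]{ABD}. They also bear on the question, raised in \cite{BCKMT}, of characterizing stable subgroups of graph products when finite vertex groups are allowed. Theorem~\ref{thm:main} gives such a characterization whenever the vertex groups are finite or, more generally, hierarchically hyperbolic.

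Undistortion cannot be dropped from any of these theorems. A hyperbolic group has no reducible subgroups, yet it can contain a finitely presented subgroup that is not hyperbolic \cite{Bra}. We do not address the question of Farb and Mosher, which asks whether undistortion can be dropped from Theorem~\ref{thm:mcg}. Also, the conditions in Theorem~\ref{thm:undistorted} need not be necessary when $H\ne G$: the group generated by a Dehn twist is both reducible and hyperbolic. We have not been able to settle the following.

\begin{ques}\label{ques}
Is every undistorted subgroup of a hierarchically hyperbolic group either hyperbolic or a group containing $\Z^2$?
\end{ques}

We end with an isolated flats theorem, which answers Question~\ref{ques} in a special case. In a mapping class group, its hypothesis says that the stabilizer in $H$ of each curve is virtually abelian.

\begin{cor}\label{cor:abelian}
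Let $H$ be an undistorted subgroup of a hierarchically hyperbolic group, and suppose that every reducible subgroup contained in $H$ is virtually abelian. Then $H$ is hyperbolic relative to finitely many finitely generated virtually abelian subgroups. In particular $H$ is finitely presented, and it is hyperbolic unless it contains $\Z^2$.
\end{cor}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects definitions and the results we quote. Section~\ref{sec:slabs} develops our main tool, which compares two paths of linear length in $H$ with common endpoints. We cut the projections of the endpoints into \emph{slabs}, and show that both paths cross most slabs in bounded time. The places where a given domain can be crossed quickly form finitely many orbits of its stabilizer, so the two paths are tied together by stabilizers at linearly many points. Pigeonhole arguments of this kind were used to produce non-loxodromic elements in \cite{KMT,BBKL,BCKMT}, and the idea of weighing projections against word length comes from \cite{BBKL}. Applying them to two paths at once is what lets us handle infinite stabilizers. Theorems~\ref{thm:main} and~\ref{thm:undistorted} are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:loxo} in Section~\ref{sec:loxo}, and Corollary~\ref{cor:abelian} in Section~\ref{sec:abelian}.

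\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse geometry}

Finitely generated groups carry word metrics, and $\cN_r(Y)$ denotes the closed $r$--neighborhood of a subset $Y$. A subgroup is \emph{undistorted} if it is finitely generated and its inclusion is a quasi-isometric embedding. A \emph{path of length $N$} in a group is a sequence $\gamma(0),\dots,\gamma(N)$ whose consecutive terms are at distance at most $1$. Repetitions are allowed, but when we count \emph{points} of a path we count distinct group elements.

\subsection{Stable and Morse subgroups}

A subgroup $K$ of a finitely generated group is \emph{Morse} if for every $\lambda\ge1$ there is $r$ such that all $(\lambda,\lambda)$--quasi-geodesics with endpoints in $K$ lie in $\cN_r(K)$. Morse subgroups are undistorted, and a subgroup is stable in the sense of \cite{DT} if and only if it is Morse and hyperbolic \cite{Tra}. An infinite order element of a stable subgroup is Morse in the ambient group. We will need the following well-known property of products; compare \cite[Lemma 6.2]{DT}.

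\begin{lem}\label{lem:product}
Let $K\le G$ be Morse, let $X_1,X_2$ be unbounded geodesic spaces, and let $\phi\colon X_1\times X_2\to G$ be a quasi-isometric embedding. If the image of $\phi$ meets a neighborhood of $K$ in an unbounded set, then it lies in a neighborhood of $K$.
\end{lem}

\begin{proof}
Use the $\ell^1$ metric on the product. We may assume that $Y=\phi^{-1}(\cN_r(K))$ has unbounded projection to $X_1$. Fix $(a_1,a_2)\in Y$. Given $z\in X_2$, choose $(b_1,b_2)\in Y$ with $d(a_1,b_1)\ge d(a_2,z)$. The broken geodesic through $(a_1,a_2)$, $(a_1,z)$, $(b_1,z)$, $(b_1,b_2)$ is a $(3,0)$--quasi-geodesic. Hence $\phi(\{a_1\}\times X_2)$ lies in a neighborhood of $K$. Now exchange the roles of the factors and repeat the argument, starting from an arbitrary point of $\{a_1\}\times X_2$.
\end{proof}

\subsection{Relative hyperbolicity}

A family $\cP$ of subgroups of $H$ is \emph{almost malnormal} if, for $P,P'\in\cP$ and $h\in H$, the group $P\cap hP'h^{-1}$ is finite unless $P=P'$ and $h\in P$. A \emph{$\cP$--coset} is a left coset of a member of $\cP$.

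\begin{fact}\label{fact:malnormal}
If $H$ is finitely generated and $\cP$ is finite and almost malnormal, then for each $r$ there is a uniform bound on the cardinality of $\cN_r(Q)\cap\cN_r(Q')$ for distinct $\cP$--cosets $Q,Q'$.
\end{fact}

Indeed, after a translation the intersection contains $1$, which leaves finitely many pairs $Q,Q'$. For each pair the intersection lies in a neighborhood of the finite group stabilizing both cosets \cite[Proposition 9.4]{Hru}.

An asymptotic cone of $(H,d)$ is an ultralimit of the pointed spaces $(H,d/r_k)$, where $r_k\to\infty$, along a non-principal ultrafilter $\omega$. A \emph{piece} of the cone is a nonempty ultralimit of a sequence of $\cP$--cosets. Pieces are closed. We use the following criterion, in which we allow $\cP=\{H\}$.

\begin{thm}[{\cite[Theorem 1.11]{DS}}]\label{thm:DS}
Let $\cP$ be a finite family of finitely generated subgroups of a finitely generated group $H$. Then $H$ is hyperbolic relative to $\cP$ if and only if the following hold in every asymptotic cone of $H$.
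\begin{itemize}
\item[(T0)] Any two points of a piece are joined by a geodesic in that piece.
\item[(T1)] If $Q_k\ne Q'_k$ are $\cP$--cosets for $\omega$--almost all $k$, then $\lim_\omega Q_k$ and $\lim_\omega Q'_k$ share at most one point.
\item[(T2)] Every nontrivial simple geodesic triangle lies in a piece.
\end{itemize}
\end{thm}

For $\cP=\emptyset$ this is Gromov's characterization of hyperbolic groups as those whose cones are all real trees. The next standard lemma lets us pull paths back from a cone.

\begin{lem}\label{lem:approx}
Let $\alpha$ be a $1$--Lipschitz map from $[0,T]$ to an asymptotic cone of $H$, with endpoints $\lim_\omega x_k$ and $\lim_\omega y_k$. There are paths $\gamma_k$ from $x_k$ to $y_k$, of lengths $N_k$, such that $\lim_\omega N_k/r_k=T$ and $\lim_\omega\gamma_k(i_k)=\alpha(\lim_\omega i_k/r_k)$ whenever $0\le i_k\le N_k$.
\end{lem}

\begin{proof}
Fix a representative sequence for $\alpha(t)$ at each dyadic multiple $t$ of $T$, using the given sequences at the endpoints. Divide $[0,T]$ into $2^m$ equal parts. For almost all $k$, the $k$th terms of the representatives of consecutive division points are at most $(2^{-m}T+4^{-m})r_k$ apart. Given $k$, take the largest $m$ with $4^m\le r_k$ for which this holds, and join these terms by paths of length $\lceil(2^{-m}T+4^{-m})r_k\rceil$. Since $m$ tends to infinity along $\omega$, the limit of the resulting paths agrees with $\alpha$ at dyadic multiples of $T$, and hence everywhere.
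\end{proof}

\subsection{Hierarchically hyperbolic groups}\label{sec:hhg}

We refer to \cite{BHS2} and \cite{DHS2} for the full definition, and list what we use. A hierarchically hyperbolic group $(G,\fS)$ has a set $\fS$ of domains, on which $G$ acts with finitely many orbits. The domains are partially ordered by \emph{nesting}, with unique maximal element $S$. Two distinct domains are nested, orthogonal, or transverse. For each domain $U$ there is a uniformly hyperbolic geodesic space $\cC U$, and a projection $\pi_U$ that sends points of $G$ to uniformly bounded nonempty subsets of $\cC U$. We set
\[ d_U(x,y)=\diam\big(\pi_U(x)\cup\pi_U(y)\big). \]
This satisfies the triangle inequality, and $d_{gU}(gx,gy)=d_U(x,y)$ for $g\in G$. There is an integer $E\ge1$ with the following properties.

\begin{itemize}
\item[(H1)] $d_U(x,y)\le E\,d_G(x,y)+E$ for all $U,x,y$.
\item[(H2)] If $U$ and $V$ are transverse, then among any three points of $G$ there are two, say $x$ and $y$, with $d_U(x,y)\le E$ or $d_V(x,y)\le E$.
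\item[(H3)] A set of pairwise non-transverse domains has at most $E$ elements. In particular, so does a nested chain.
\item[(H4)] Given $W,x,y$, there are at most $E\,d_W(x,y)+E$ domains $T_i$ properly nested in $W$, such that every $U$ properly nested in $W$ with $d_U(x,y)\ge E$ is nested in some $T_i$.
\item[(H5)] Each $U\ne S$ determines, equivariantly, a nonempty set $\rho^U_S\subseteq\cC S$ of diameter at most $E$. If $d_U(x,y)\ge E$, then every geodesic from $\pi_S(x)$ to $\pi_S(y)$ passes within $E$ of $\rho^U_S$.
\item[(H6)] For each $t\ge E$ there is $A$ such that, for all $x,y$, only finitely many domains satisfy $d_U(x,y)\ge t$, and
\[ d_G(x,y)\le A+A\sum_{U:\ d_U(x,y)\ge t}d_U(x,y). \]
\item[(H7)] Each $\pi_U(G)$ is unbounded or has diameter less than $E$.
\end{itemize}

Properties (H1), (H4), and (H5) come from the projection, large link, consistency, and bounded geodesic image axioms. Property (H2) follows from consistency, which says that each point projects close to a fixed bounded set in $\cC U$ or close to a fixed bounded set in $\cC V$. Properties (H3) and (H6) are \cite[Lemma 2.2 and Theorem 4.5]{BHS2}, and (H7) holds because there are finitely many orbits of domains.

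We write $\fS^\infty$ for the set of domains $U\ne S$ with $\pi_U(G)$ unbounded, and $H_U$ for the stabilizer of $U$ in a subgroup $H$. We also quote the following results.

\begin{fact}\label{fact:hhg}
Let $(G,\fS)$ be a hierarchically hyperbolic group.
\begin{enumerate}
\item Every infinite subgroup contains an element of infinite order. This follows from the Tits alternative \cite{DHS2} and the bound on the orders of finite subgroups \cite{HHP}.
\item The action on $\cC S$ is acylindrical \cite{BHS1}. Hence a subgroup with unbounded orbits contains a loxodromic element \cite{Osi16}, and loxodromic elements are Morse \cite{Sis}.
\item An infinite cyclic subgroup has unbounded projection to some domain \cite{DHS1,DHS2}. Among the domains to which a finitely generated subgroup has unbounded projection, the maximal ones are pairwise orthogonal \cite[Theorem 5.1]{PS}.
\item $G$ admits a structure with \emph{unbounded products} \cite[Corollary 3.8]{ABD}. For such a structure and $U\in\fS^\infty$, the standard product region $\mathbf P_U\subseteq G$ is a quasi-isometrically embedded product of two unbounded geodesic spaces. It is coarsely preserved by $G_U$, so $G_U$ lies in a neighborhood of it.
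\end{enumerate}
\end{fact}

\subsection{Reducible subgroups}

Reducible subgroups and domain stabilizers are related as follows. We write $\Comm_G(L)$ for the commensurator of $L$.

\begin{lem}\label{lem:reducible}
Suppose that $(G,\fS)$ has unbounded products.
\begin{enumerate}
\item If $U\in\fS^\infty$ and $K\le G$ is Morse, then $K_U$ is finite or has finite index in $G_U$.
\item If $U\in\fS^\infty$, then every infinite subgroup of $G_U$ is reducible.
\item If $L$ is reducible, then a finite index subgroup of $\Comm_G(L)$ fixes some $U\in\fS^\infty$. In particular, $\Comm_G(L)$ is reducible.
\end{enumerate}
\end{lem}

\begin{proof}
If $K$ is Morse and $K_U$ is infinite, then Lemma~\ref{lem:product} puts $\mathbf P_U$ in a neighborhood of $K$. So $G_U$ is covered by finitely many right cosets of $K$, which proves (1). Such a $K$ cannot be cyclic, because $\mathbf P_U$ does not quasi-isometrically embed in $\Z$. This proves (2).

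For (3), consider the domains to which some finitely generated subgroup of $L$ has unbounded projection. By Fact~\ref{fact:hhg}(1)--(3), this set is nonempty and does not contain $S$. Any two of its maximal elements are detected by a single finitely generated subgroup, so they are orthogonal. By (H3) there are finitely many maximal elements. The set depends only on the commensurability class of $L$, so $\Comm_G(L)$ permutes these maximal elements. The last assertion follows from (2), as nontrivial powers of Morse elements are Morse.
\end{proof}

\section{Slabs and crossings}\label{sec:slabs}

\begin{conv*}
In this section $(G,\fS)$ is any hierarchically hyperbolic group, and $H\le G$ is an undistorted subgroup with word metric $d$. Paths and neighborhoods are taken in $H$. Fix $\delta$ so that all $z_1,z_2,z_3,z_4\in G$ satisfy
\begin{multline}\label{eq:fourpoint}
d_S(z_1,z_2)+d_S(z_3,z_4)\\
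\le\max\{d_S(z_1,z_3)+d_S(z_2,z_4),\ d_S(z_1,z_4)+d_S(z_2,z_3)\}+2\delta.
\end{multline}
Using (H1), fix $\theta>10E+\delta$ so that $d_U(x,y)\le\theta/10$ for all $U$ whenever $d(x,y)\le1$. Constants may depend on these data, but never on the points or paths under discussion.
\end{conv*}

\subsection{Crossing times}

\begin{defn}
Let $x,y\in H$. A \emph{slab} for $(x,y)$ is a pair $(U,j)$, where $U\in\fS$ and $j\ge1$ is an integer with $(j+2)\theta\le d_U(x,y)$. We write $w_U$ for the number of slabs with domain $U$, and call $U$ \emph{relevant} if $w_U\ge1$.
\end{defn}

Note that $d_U(x,y)<(w_U+3)\theta$. We measure progress from $x$ to $y$ in the domain $U$ by the Gromov product
\[ f_U(z)=\tfrac12\big(d_U(x,z)+d_U(x,y)-d_U(z,y)\big). \]
The triangle inequality gives
\begin{equation}\label{eq:f}
\begin{gathered}
|f_U(z)-f_U(z')|\le d_U(z,z'),\\
f_U(z)\le d_U(x,z),\qquad d_U(x,y)-f_U(z)\le d_U(z,y).
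\end{gathered}
\end{equation}
Moreover $f_U(x)\le\theta/20$ and $f_U(y)\ge d_U(x,y)-\theta/20$.

Let $\gamma$ be a path from $x$ to $y$, and let $(U,j)$ be a slab. Let $\tau$ be the first index with $f_U(\gamma(\tau))\ge(j+1)\theta$, and let $\sigma$ be the last index before $\tau$ with $f_U(\gamma(\sigma))\le j\theta$. We call $[\sigma,\tau]$ the \emph{crossing} of the slab by $\gamma$, and $\gamma(\tau)$ its \emph{exit point}. By \eqref{eq:f},
\begin{equation}\label{eq:exit}
d_U(\gamma(\sigma),\gamma(\tau))\ge\theta,\qquad 0\le f_U(\gamma(\tau))-(j+1)\theta\le\theta/10.
\end{equation}
In particular, different slabs with the same domain have different exit points. For an integer $\ell\ge1$, the slab is \emph{$\ell$--fast for $\gamma$} if $\tau-\sigma\le\ell$.

\begin{lem}[Most crossings are fast]\label{lem:fast}
If $\gamma$ has length $N$, then at most $EN/\ell$ slabs are not $\ell$--fast for $\gamma$.
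\end{lem}

\begin{proof}
Suppose that the index $i$ is interior to the crossing of $(U,j)$. Then $j\theta<f_U(\gamma(i))<(j+1)\theta$, so $i$ and $U$ determine $j$. By \eqref{eq:f}, the points $x$, $\gamma(i)$, $y$ are pairwise at $d_U$--distance more than $\theta$. For fixed $i$, the domains with this property are pairwise non-transverse by (H2). So by (H3), each index is interior to at most $E$ crossings. A crossing that is not $\ell$--fast has at least $\ell$ interior indices, and the lemma follows.
\end{proof}

\subsection{Visibility}

\begin{defn}
For $U\in\fS$ and $\ell\ge1$, let
\[ \Vis_\ell(U)=\{h\in H \mid d_U(h,h')\ge\theta\text{ for some }h'\in H\text{ with }d(h,h')\le\ell\}. \]
Let $\cF_\ell$ be the set of domains $V$ with $1\in\Vis_\ell(V)$.
\end{defn}

The set $\cF_\ell$ is finite by (H6), and is contained in $\fS^\infty\cup\{S\}$ by (H7). Equivariance gives $\Vis_\ell(hU)=h\Vis_\ell(U)$, so $h\in\Vis_\ell(U)$ if and only if $h^{-1}U\in\cF_\ell$. Together with \eqref{eq:exit}, this yields the following.

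\begin{fact}\label{fact:exit}
If $(U,j)$ is $\ell$--fast for $\gamma$, then its exit point lies in $\Vis_\ell(U)$. Each point of $\gamma$ is the exit point of at most $|\cF_\ell|$ slabs that are $\ell$--fast for $\gamma$.
\end{fact}

\begin{lem}[Visible points follow stabilizers]\label{lem:visible}
For each $\ell$ there is $r$ such that $\Vis_\ell(V)\subseteq\cN_r(H_V)$ for all $V\in\cF_\ell$.
\end{lem}

\begin{proof}
For each ordered pair $V,V'\in\cF_\ell$ in the same $H$--orbit, choose $a\in H$ with $aV'=V$. Let $r$ bound the lengths of these finitely many elements. If $h\in\Vis_\ell(V)$, then $V'=h^{-1}V$ belongs to $\cF_\ell$. For the corresponding $a$ we have $ha^{-1}\in H_V$ and $d(h,ha^{-1})\le r$.
\end{proof}

\begin{defn}
A subgroup $K\le H$ is \emph{saturated} if, for every $U\in\fS^\infty$, the group $K_U$ is finite or has finite index in $H_U$.
\end{defn}

\begin{lem}[Visibility dichotomy]\label{lem:dichotomy}
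Let $K\le H$ be saturated. For each $\ell$ there are $M,R\ge1$ such that the following hold for every $U\ne S$.
\begin{enumerate}
\item If $K_U$ is finite, then $|K\cap\Vis_\ell(U)|\le M$.
\item If $|K\cap\Vis_\ell(U)|>M$, then $\Vis_\ell(U)\subseteq\cN_R(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Sort the elements $k\in K\cap\Vis_\ell(U)$ according to the domain $V=k^{-1}U\in\cF_\ell$. Each class is a coset of $K_V=k^{-1}K_Uk$. So (1) holds as soon as $M$ exceeds the sum of the orders of those groups $K_V$, $V\in\cF_\ell$, that are finite.

In the situation of (2), the group $K_U$ is infinite by (1). Translating by an element of $K$, we may assume that $U\in\cF_\ell\setminus\{S\}$. Saturation says that $K_U$ has finite index in $H_U$, so $H_U$ lies in a neighborhood of $K$. By Lemma~\ref{lem:visible}, so does $\Vis_\ell(U)$. One value of $R$ serves all of the finitely many such $U$.
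\end{proof}

\subsection{Concentration of slabs}

To use Lemma~\ref{lem:dichotomy} we need domains that carry many slabs. The next lemma finds them, unless $S$ already accounts for a definite fraction of the distance.

\begin{lem}[Concentration]\label{lem:concentration}
For every function $F\colon(0,1]\to[1,\infty)$ there are $n_0$ and a finite set $\mathcal E\subset(0,1]$ with the following property. If $x,y\in H$ and $n=d(x,y)\ge n_0$, then for some $\eps\in\mathcal E$, either
\begin{itemize}
\item[(a)] $w_S\ge\eps n$, or
\item[(b)] there is $\cU\subseteq\fS\setminus\{S\}$ with $\sum_{U\in\cU}w_U\ge\eps n$ and $|\cU|\le n/F(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
Call $U$ a \emph{child} of $W$ if it is maximal among the relevant domains properly nested in $W$. By (H4), each child of $W$ is nested in one of at most $4E\theta(w_W+1)$ domains $T_i$ properly nested in $W$. If $T_i$ is relevant, then the child equals $T_i$. Otherwise it is a child of $T_i$, and $w_{T_i}=0$. Inducting on the length of a nested chain below $W$, we see that $W$ has at most $B(w_W+1)$ children, where $B=(4E\theta)^E$.

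Let $\cU_0=\{S\}$. For $k\ge1$, let $\cU_k$ consist of the maximal elements among the relevant domains outside $\cU_0\cup\dots\cup\cU_{k-1}$. Every relevant domain lies in one of $\cU_0,\dots,\cU_E$, and every member of $\cU_k$ is a child of a member of $\cU_{k-1}$. Put $s_k=\sum_{U\in\cU_k}w_U$. Since $|\cU_{k-1}|\le s_{k-1}+1$, we obtain
\begin{equation}\label{eq:children}
|\cU_k|\le B(2s_{k-1}+1)\qquad(k\ge1).
\end{equation}

A relevant domain satisfies $d_U(x,y)\le4\theta w_U$. So (H6) with $t=3\theta$, together with the undistortion of $H$, gives $\kappa\in(0,1]$ such that $s_0+\dots+s_E\ge\kappa n$ for large $n$. Define
\[ \eps_E=\frac{\kappa}{E+1},\qquad \eps_{k-1}=\min\Big\{\eps_k,\ \frac1{4BF(\eps_k)}\Big\}, \]
and let $\mathcal E=\{\eps_0,\dots,\eps_E\}$. As $\sum\eps_k\le\kappa$, there is a least $k$ with $s_k\ge\eps_kn$. If $k=0$, then (a) holds. Otherwise \eqref{eq:children} gives
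\[ |\cU_k|\le 2B\eps_{k-1}n+B\le\frac{n}{2F(\eps_k)}+B, \]
so (b) holds for $\cU_k$ once $n$ is large.
\end{proof}

\subsection{The maximal domain}

Given $\Lambda\ge1$ and $\eps>0$, set
\[ \ell(\Lambda,\eps)=\lceil4E\Lambda/\eps\rceil. \]
We will use Lemma~\ref{lem:fast} in the following form.

\begin{fact}\label{fact:both}
Let $\gamma,\gamma'$ be paths from $x$ to $y$ of length at most $\Lambda n$. In any set of at least $\eps n$ slabs, at least $\eps n/2$ are $\ell(\Lambda,\eps)$--fast for both paths.
\end{fact}

The next lemma deals with case (a) of Lemma~\ref{lem:concentration}. Its last step is modeled on the proof of acylindricity in \cite{BHS1}.

\begin{lem}\label{lem:top}
For all $\Lambda\ge1$ and $\eps>0$ there are $R$ and $n_0$ with the following property. Suppose that $n=d(x,y)\ge n_0$ and $w_S\ge\eps n$, and let $\gamma,\gamma'$ be paths from $x$ to $y$ of length at most $\Lambda n$. Then at least $\eps n/4$ points of $\gamma$ lie in $\cN_R(\gamma')$.
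\end{lem}

\begin{proof}
Let $\ell=\ell(\Lambda,\eps)$, and let $j_1<\dots<j_m$ be the integers $j$ for which $(S,j)$ is $\ell$--fast for both paths. Then $m\ge\eps n/2$. Let $p_i=\gamma(\tau_i)$ and $p'_i=\gamma'(\tau'_i)$ be the exit points of $(S,j_i)$. The sequences $\tau_i$ and $\tau'_i$ are increasing. Fix a geodesic in $\cC S$ from $\pi_S(x)$ to $\pi_S(y)$, and let $c_i$ be its point at distance $(j_i+1)\theta$ from the start.

We first show that $p_i$ projects close to $c_i$. Write $p=p_i$, and let $q$ be the initial point of the same crossing. The inequality $f_S(p)-f_S(q)\ge\theta>\delta$ says that
\[ d_S(x,p)+d_S(y,q)>d_S(x,q)+d_S(y,p)+2\delta. \]
By \eqref{eq:fourpoint}, the left side is therefore at most $d_S(x,y)+d_S(p,q)+2\delta$. Since $d_S(p,q)\le\ell\theta$, we get
\[ d_S(x,p)+d_S(p,y)\le d_S(x,y)+2\ell\theta+2\delta. \]
Hence $\pi_S(p)$ is uniformly close to the geodesic, and \eqref{eq:exit} determines its position along it. The same applies to $p'_i$. So there is $D$, depending only on $\ell$, such that $\pi_S(p_i)$ and $\pi_S(p'_i)$ lie in the ball of radius $D$ about $c_i$. Any geodesic between these two sets lies in the ball of radius $2D$ about $c_i$.

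Choose an integer $t$ with $t\theta>4D+3E$, and put $C=16t\Lambda/\eps$. We have
\[ \sum_{i=1}^{m-t}\big((\tau_{i+t}-\tau_i)+(\tau'_{i+t}-\tau'_i)\big)\le2t\Lambda n, \]
so at most $\eps n/8$ terms of the sum exceed $C$. For large $n$, this leaves at least $\eps n/4$ indices $i$ with $d(p_i,p_{i+t})\le C$ and $d(p'_i,p'_{i+t})\le C$.

Fix such an $i$, and let $U\ne S$. By the choice of $t$, the set $\rho^U_S$ cannot come within $E$ of both of the balls of radius $2D$ about $c_i$ and $c_{i+t}$. So (H5) gives $d_U(p_i,p'_i)<E$ or $d_U(p_{i+t},p'_{i+t})<E$. In either case $d_U(p_i,p'_i)\le E+2C\theta$. Also $d_S(p_i,p'_i)\le2D$. Applying (H6) with a threshold above both bounds, we obtain a bound on $d_G(p_i,p'_i)$, and hence on $d(p_i,p'_i)$. The points $p_i$ are distinct, so the proof is complete.
\end{proof}

\subsection{Linking paths}

We now combine these lemmas into the two statements needed for Theorem~\ref{thm:undistorted}.

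\begin{prop}[Returning]\label{prop:return}
Let $K\le H$ be undistorted and saturated. For each $\Lambda\ge1$ there are $c>0$, $R$, and $n_0$ with the following property. If $x,y\in K$ and $n=d(x,y)\ge n_0$, then every path from $x$ to $y$ of length at most $\Lambda n$ has at least $cn$ points in $\cN_R(K)$.
\end{prop}

\begin{proof}
Enlarging the generating set of $H$ takes paths to paths and changes distances by a bounded factor. We may therefore assume that it contains a generating set of $K$. Let $\gamma$ be the given path. As $K$ is undistorted, after increasing $\Lambda$ we can also join $x$ to $y$ by a path $\gamma'$ in $K$ of length at most $\Lambda n$.

For $\eps\in(0,1]$, let $M(\eps)$ and $R(\eps)$ be the constants of Lemma~\ref{lem:dichotomy} for $\ell=\ell(\Lambda,\eps)$. Apply Lemma~\ref{lem:concentration} with $F(\eps)=4M(\eps)/\eps$. Only finitely many values of $\eps$ can occur, so our constants may depend on $\eps$. In case (a), Lemma~\ref{lem:top} gives the conclusion.

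In case (b), at least $\eps n/2$ slabs with domain in $\cU$ are $\ell$--fast for both paths. For a fixed domain $U$, the exit points on $\gamma'$ of these slabs are distinct elements of $K\cap\Vis_\ell(U)$. So the domains with $|K\cap\Vis_\ell(U)|\le M(\eps)$ account for at most $M(\eps)|\cU|\le\eps n/4$ of the slabs. Each remaining slab has a domain $U$ with $\Vis_\ell(U)\subseteq\cN_{R(\eps)}(K)$. By Fact~\ref{fact:exit}, the exit points on $\gamma$ of the remaining slabs give at least $\eps n/(4|\cF_\ell|)$ points of $\cN_{R(\eps)}(K)$.
\end{proof}

By translation, Proposition~\ref{prop:return} holds with the same constants for every left coset of $K$.

\begin{prop}[Linking]\label{prop:link}
Let $\cP$ be a family of subgroups of $H$ such that each infinite $H_U$, $U\in\fS^\infty$, is conjugate in $H$ into a member of $\cP$. There are $c>0$, $R$, $n_0$, and a finite $\cP_0\subseteq\cP$ with the following property. Let $n=d(x,y)\ge n_0$, and let $\gamma,\gamma'$ be paths from $x$ to $y$ of length at most $3n$. Then for at least $cn$ points $p$ of $\gamma$ there is a point $p'$ of $\gamma'$ such that either $d(p,p')\le R$, or $p,p'\in\cN_R(Q)$ for some $\cP_0$--coset $Q$.
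\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:concentration} with $F=1$. Once more, our choices may depend on $\eps$, and Lemma~\ref{lem:top} handles case (a). In case (b), let $\ell=\ell(3,\eps)$. At least $\eps n/2$ slabs with domain other than $S$ are $\ell$--fast for both paths. By Fact~\ref{fact:exit} they have at least $\eps n/(2|\cF_\ell|)$ exit points on $\gamma$.

Let $(U,j)$ be one of these slabs, with exit points $p$ on $\gamma$ and $p'$ on $\gamma'$. Then $V=p^{-1}U$ lies in $\cF_\ell\setminus\{S\}$, and Lemma~\ref{lem:visible} gives
\[ p,p'\in\Vis_\ell(U)=p\Vis_\ell(V)\subseteq\cN_r(pH_V). \]
If $H_V$ is finite, this bounds $d(p,p')$. Otherwise, fix $g\in H$ and $P\in\cP$, depending only on $V$, with $H_V\le gPg^{-1}$. Then $p$ and $p'$ lie within $r+d(1,g)$ of the coset $pgP$. There are finitely many possibilities for $V$, so we can choose $R$ and $\cP_0$ to cover them all.
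\end{proof}

\section{Proof of Theorems 1.2 and 1.3}\label{sec:proof}

In this section we give $G$ a structure with unbounded products. By Lemma~\ref{lem:reducible}(2), each infinite $H_U$ with $U\in\fS^\infty$ is then reducible. These are the only reducible subgroups to which we will apply the hypotheses of Theorem~\ref{thm:undistorted}.

\subsection{Undistorted saturated subgroups are Morse}

\begin{proof}[Proof of Theorem~\ref{thm:undistorted}(1)]
The hypothesis implies that $K$ is saturated. A quasi-geodesic with endpoints in $K$ is within controlled Hausdorff distance of a path $\beta$, with the same endpoints, that satisfies $t-s\le\lambda\,d(\beta(s),\beta(t))+\lambda$ for all $s\le t$. Here $\lambda\ge1$ depends only on the quasi-geodesic constants. Let $c,R,n_0$ be given by Proposition~\ref{prop:return} for $\Lambda=4\lambda$, and fix an integer $D>R$.

Every point of $\beta$ outside $\cN_D(K)$ lies on a subpath $\beta|_{[s,t]}$ that stays at distance at least $D$ from $K$, and whose endpoints are at distance exactly $D$ from $K$. Extend this subpath by two geodesics of length $D$ to a path $\gamma$ between points $x,y\in K$. Then $\gamma$ has length $t-s+2D$, and
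\[ n=d(x,y)\ge(t-s)/\lambda-1-2D. \]
If $t-s$ exceeds a constant depending only on $\lambda$, then $n\ge n_0$, the length of $\gamma$ is at most $4\lambda n$, and $cn>2D$. This contradicts Proposition~\ref{prop:return}, since $\gamma$ has at most $2D$ points in $\cN_R(K)$. So $t-s$ is bounded, and $\beta$ stays uniformly close to $K$.
\end{proof}

\subsection{Undistorted subgroups with isolated stabilizers are relatively hyperbolic}

\begin{proof}[Proof of Theorem~\ref{thm:undistorted}(2)]
Each $P\in\cP$ is saturated. Indeed, suppose that $P_U$ is infinite for some $U\in\fS^\infty$. Then $H_U$ lies in a conjugate of a member of $\cP$, and almost malnormality forces this conjugate to be $P$.

Let $\cP_0$ be given by Proposition~\ref{prop:link}, and fix a finite family $\cP'$ with $\cP_0\subseteq\cP'\subseteq\cP$. Since $\cP'$ is finite, Proposition~\ref{prop:return} holds with uniform constants for all $\cP'$--cosets. We check the conditions of Theorem~\ref{thm:DS} for $\cP'$ in an arbitrary asymptotic cone of $H$. We will use the following observation twice. If $n$ is large, then any set of at least $cn$ points on a path $\gamma$ of length $N$ contains a point $\gamma(i)$ with
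\begin{equation}\label{eq:middle}
cn/3\le i\le N-cn/3.
\end{equation}

\medskip\noindent\emph{Claim. An injective rectifiable path with endpoints in a piece $A$ lies in $A$.}

Suppose not. As $A$ is closed, there is a subpath $\alpha$, parametrized by arc length on $[0,T]$, whose endpoints are distinct points of $A$ and whose interior misses $A$. Write $A=\lim_\omega Q_k$, represent the endpoints of $\alpha$ by $x_k,y_k\in Q_k$, and take paths $\gamma_k$ as in Lemma~\ref{lem:approx}. Put $n_k=d(x_k,y_k)$. Since $\lim_\omega n_k/r_k>0$, there is $\Lambda$ such that $\gamma_k$ has length at most $\Lambda n_k$ for almost all $k$. Proposition~\ref{prop:return} now provides points $\gamma_k(i_k)\in\cN_R(Q_k)$ whose indices satisfy \eqref{eq:middle}. Their limit is an interior point of $\alpha$ that lies in $A$. This contradiction proves the claim.

\medskip
Condition (T0) follows from the claim. It also follows that a simple rectifiable loop meeting a piece in two points is contained in that piece.

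For (T1), suppose that $Q_k\ne Q'_k$ for almost all $k$, and that the two limits share distinct points $x$ and $y$. Represent these points both by $x_k,y_k\in Q_k$ and by $x'_k,y'_k\in Q'_k$, and put $n_k=d(x_k,y_k)$. The members of $\cP'$ are undistorted, so for a fixed $r$ there are paths from $x'_k$ to $y'_k$ in $\cN_r(Q'_k)$ of length $O(n_k)$. Extend them to paths from $x_k$ to $y_k$ by adding geodesics, whose lengths are $o(n_k)$ along $\omega$. By Proposition~\ref{prop:return}, the extended paths have at least $cn_k$ points in $\cN_R(Q_k)$. Thus $\cN_R(Q_k)\cap\cN_r(Q'_k)$ has at least $cn_k-o(n_k)$ elements, contrary to Fact~\ref{fact:malnormal}.

For (T2), take a nontrivial simple geodesic triangle. Let $\alpha$ be its longest side, and let $\alpha'$ be the union of the other two sides. By Lemma~\ref{lem:approx}, these are limits of paths $\gamma_k,\gamma'_k$ with common endpoints $x_k,y_k$. For almost all $k$, both paths have length at most $3d(x_k,y_k)$. Take $p_k$ on $\gamma_k$ and $p'_k$ on $\gamma'_k$ as in Proposition~\ref{prop:link}, with the index of $p_k$ satisfying \eqref{eq:middle}. Then $p=\lim_\omega p_k$ is interior to $\alpha$, while $p'=\lim_\omega p'_k$ lies on $\alpha'$. The triangle is simple, so $p\ne p'$. Hence $d(p_k,p'_k)>R$ for almost all $k$, and $p_k,p'_k$ lie within $R$ of a common $\cP_0$--coset. So one piece contains both $p$ and $p'$, and this piece contains the triangle.
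\end{proof}

\subsection{The conditions are necessary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions in (2) and (3) are sufficient by Theorem~\ref{thm:undistorted} with $H=G$.

Conversely, let $K$ be Morse, so that it is undistorted, and let $L$ be reducible with $K\cap L$ infinite. By Lemma~\ref{lem:reducible}(3), there is $U\in\fS^\infty$ such that $L_U$ has finite index in $L$. Then $K_U$ is infinite, so it has finite index in $G_U$ by Lemma~\ref{lem:reducible}(1). Therefore $K\cap L$ has finite index in $L$. This proves (2).

Next let $G$ be hyperbolic relative to $\cP$. Then $\cP$ is almost malnormal and its members are undistorted \cite{Osi06,DS}. Let $L$ be reducible, and choose $U$ as above. The asymptotic cones of $\mathbf P_U$ have no cut points, so $\mathbf P_U$ lies in a neighborhood of a $\cP$--coset $gP$ by \cite[Corollary 5.8]{DS}. Then so does $L$, and $L\cap gPg^{-1}$ has finite index in $L$. For $h\in L$, the groups $gPg^{-1}$ and $hgPg^{-1}h^{-1}$ therefore have infinite intersection. Almost malnormality gives $h\in gPg^{-1}$, which proves (3).

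Finally, stable subgroups always satisfy the conditions in (1). If $K$ satisfies these conditions, then by Fact~\ref{fact:hhg}(1) it meets every reducible subgroup in a finite group. So $K$ is Morse by (2), and it is hyperbolic by Theorem~\ref{thm:undistorted}(2) applied with $H=K$ and $\cP=\emptyset$. Hence $K$ is stable.
\end{proof}

\section{Purely loxodromic subgroups}\label{sec:loxo}

We return to an arbitrary structure $(G,\fS)$. When all stabilizers of non-maximal domains are finite, only the first case of Lemma~\ref{lem:concentration} can occur.

\begin{proof}[Proof of Theorem~\ref{thm:loxo}]
Suppose that the orbit maps $H\to\cC S$ are quasi-isometric embeddings. They extend to coarsely Lipschitz maps on $G$, so $H$ is undistorted. Every infinite cyclic subgroup of $H$ has unbounded orbits, so $H$ is purely loxodromic by Fact~\ref{fact:hhg}(2).

Now suppose that $H$ is undistorted and purely loxodromic. For $U\ne S$, the group $H_U$ preserves the bounded set $\rho^U_S$. It is therefore a torsion group, and so is finite by Fact~\ref{fact:hhg}(1). Apply Lemma~\ref{lem:dichotomy}(1) with $K=H$ and $\ell=\ell(1,\eps)$. This gives $M(\eps)$ such that $|\Vis_\ell(U)|\le M(\eps)$ for all $U\ne S$.

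Apply Lemma~\ref{lem:concentration} with $F(\eps)=4M(\eps)/\eps$ to points $x,y\in H$ at large distance $n$, and let $\gamma$ be a geodesic of $H$ between them. In case (b), at least $\eps n/2$ slabs with domain in $\cU$ are $\ell$--fast for $\gamma$. By Fact~\ref{fact:exit}, each domain accounts for at most $M(\eps)$ of them, so there are at most $M(\eps)|\cU|\le\eps n/4$ in all. This is impossible. So case (a) holds, and $d_S(x,y)\ge\theta w_S\ge\theta(\min\mathcal E)\,n$. Together with (H1), this shows that the orbit maps are quasi-isometric embeddings.
\end{proof}

\section{Virtually abelian reducible subgroups}\label{sec:abelian}

When the reducible subgroups of $H$ are virtually abelian, a family $\cP$ as in Theorem~\ref{thm:undistorted} always exists.

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
For each infinite order element $g\in H$ that is not Morse in $G$, set
\[ C(g)=\Comm_H(\langle g\rangle),\qquad P(g)=\Comm_H(C(g)). \]
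Both groups are reducible by Lemma~\ref{lem:reducible}(3), so both are virtually abelian. Any reducible subgroup of $H$ containing a nontrivial power of $g$ has a finite index subgroup that centralizes a further power. It is therefore virtually contained in $C(g)$. In particular $C(g)$ has finite index in $P(g)$, and so $P(g)$ is its own normalizer in $H$.

Let $g,g'$ be infinite order elements of a reducible subgroup $L\le H$. By the previous paragraph, $C(g)$ contains a nontrivial power of $g'$, and so $C(g)$ is virtually contained in $C(g')$. By symmetry the two are commensurable, and $P(g)=P(g')$. Taking $g'=hgh^{-1}$ with $h\in L$ shows that $h$ commensurates $C(g)$. Thus $L\le P(g)$.

If two groups $P(g)$ and $P(g')$ have infinite intersection, then they share an infinite order element $g''$, and $P(g)=P(g'')=P(g')$. Hence a set $\cP$ of representatives for the $H$--conjugacy classes of the groups $P(g)$ is almost malnormal, and every reducible subgroup of $H$ is conjugate into one of its members. Virtually abelian subgroups of $G$ are finitely generated and undistorted \cite{AH,HHP}, so the members of $\cP$ are undistorted in $H$.

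Theorem~\ref{thm:undistorted}(2) now shows that $H$ is hyperbolic relative to a finite subfamily of $\cP$. A group hyperbolic relative to finitely presented subgroups is finitely presented, and a group hyperbolic relative to virtually cyclic subgroups is hyperbolic \cite{Osi06}. This gives the remaining assertions.
\end{proof}

\begin{thebibliography}{BCKMT}

\bibitem[ABD]{ABD} C.~Abbott, J.~Behrstock, and M.~G.~Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, with an appendix by D.~Berlyne and J.~Russell, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[ABR]{ABR} C.~Abbott, J.~Behrstock, and J.~Russell, \emph{Relative hyperbolicity, thickness, and the hierarchically hyperbolic boundary}, arXiv:2305.16906.

\bibitem[AH]{AH} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

\bibitem[BCKMT]{BCKMT} S.~H.~Balasubramanya, M.~Chesser, A.~Kerr, J.~Mangahas, and M.~Trin, \emph{Stable subgroups of graph products}, arXiv:2511.11176.

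\bibitem[BHS1]{BHS1} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017).

\bibitem[BHS2]{BHS2} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. \textbf{299} (2019).

\bibitem[BR]{BR} D.~Berlyne and J.~Russell, \emph{Hierarchical hyperbolicity of graph products}, Groups Geom. Dyn. \textbf{16} (2022).

\bibitem[BBKL]{BBKL} M.~Bestvina, K.~Bromberg, A.~E.~Kent, and C.~J.~Leininger, \emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math. \textbf{760} (2020).

\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[Bra]{Bra} N.~Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. \textbf{60} (1999).

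\bibitem[DS]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology \textbf{44} (2005).

\bibitem[DHS1]{DHS1} M.~G.~Durham, M.~Hagen, and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017).

\bibitem[DHS2]{DHS2} M.~G.~Durham, M.~Hagen, and A.~Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{24} (2020).

\bibitem[DT]{DT} M.~G.~Durham and S.~J.~Taylor, \emph{Convex cocompactness and stability in mapping class groups}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[FM]{FM} B.~Farb and L.~Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002).

\bibitem[Gen]{Gen} A.~Genevois, \emph{Algebraic characterisation of relatively hyperbolic special groups}, arXiv:1709.01258.

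\bibitem[HHP]{HHP} T.~Haettel, N.~Hoda, and H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity}, Geom. Topol. \textbf{27} (2023).

\bibitem[HMS]{HMS} M.~Hagen, A.~Martin, and A.~Sisto, \emph{Extra-large type Artin groups are hierarchically hyperbolic}, Math. Ann. \textbf{388} (2024).

\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups}, preprint, 2005.

\bibitem[Hru]{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[Iva]{Iva} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[KL]{KL} A.~E.~Kent and C.~J.~Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[KMT]{KMT} T.~Koberda, J.~Mangahas, and S.~J.~Taylor, \emph{The geometry of purely loxodromic subgroups of right-angled Artin groups}, Trans. Amer. Math. Soc. \textbf{369} (2017).

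\bibitem[NTY]{NTY} H.~T.~Nguyen, H.~C.~Tran, and W.~Yang, \emph{Quasiconvexity in $3$-manifold groups}, arXiv:1911.07807.

\bibitem[Osi06]{Osi06} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).

\bibitem[Osi16]{Osi16} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[PS]{PS} H.~Petyt and D.~Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. \textbf{17} (2023).

\bibitem[Rus]{Rus} J.~Russell, \emph{From hierarchical to relative hyperbolicity}, Int. Math. Res. Not. IMRN (2022).

\bibitem[RST]{RST} J.~Russell, D.~Spriano, and H.~C.~Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[Sis]{Sis} A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. \textbf{283} (2016).

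\bibitem[Tra]{Tra} H.~C.~Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. \textbf{23} (2019).

\end{thebibliography}

\end{document}
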